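\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lex}{lex}

\begin{document}

\title[Noisy majority rules and phase transitions]{Noisy majority rules with arbitrarily many phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monotone cellular automaton with two symmetric states, perturbed by independent symmetric errors, is a non-equilibrium analogue of a ferromagnet. We show that it need not have a critical noise level: adding noise can turn an ergodic system into a non-ergodic one. More precisely, given two disjoint compact subsets $E$ and $N$ of $(0,1/2)$, we construct a translation invariant, finite range, weighted majority rule on $\Z^2$ which is exponentially ergodic when the error probability lies in $E$, and has at least two invariant measures when it lies in $N$. In particular the number of phase transitions of such rules is unbounded.
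\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background, motivations and main results}

Noisy majority rules are among the basic models of order out of equilibrium. Each site of a lattice carries a spin $\pm1$, adopts the majority opinion of its neighbors, and makes a mistake with probability $\eps$ (see \cite{Liggett,BG,LMS}). When $\eps$ is close to $1/2$ the system forgets its initial condition. Toom \cite{Toom} proved that for a large class of monotone rules, including the majority of a site and of its northern and eastern neighbors, it does not forget it when $\eps$ is small.

It is customary to regard $\eps$ as a temperature and to speak of \emph{the} critical noise. This presupposes a positive answer to the following question.

\smallskip
\emph{If a monotone rule which treats the two spin values symmetrically is ergodic at some noise level, is it ergodic at all higher noise levels?}
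\smallskip

For Ising ferromagnets the corresponding fact follows from the Griffiths inequalities \cite{Griffiths}. For monotone automata whose errors always produce the same spin, it follows from an obvious coupling. Symmetric errors push in both directions, and the invariant measures are in general unknown, so neither argument applies. To our knowledge the question has remained open.

The closest result that we know is due to Marsan, Sablik and T\"orm\"a \cite{MST2}. Starting from the fault-tolerant automaton of G\'acs \cite{Gacs}, they build a one-dimensional automaton which is ergodic at low noise, non-ergodic at some higher noise, and ergodic again at high noise. It has a very large alphabet and is not a ferromagnetic rule. Non-monotone phase diagrams are also known for hard-core and Widom--Rowlinson models on specially designed graphs \cite{BHW}, and order induced by multiplicative noise is a familiar phenomenon in physics \cite{VPT}.

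Our first result (Theorem \ref{th-reentrant}) answers the question in the negative, already for majority rules with nonnegative weights on $\Z^2$. It follows from our main result (Theorem \ref{th-main}), which says that the phase diagram of such a rule can be prescribed on any two disjoint compact sets.

The mechanism is the following. A site normally listens to a few nearby voters with large weights. When their vote is tied, it follows the majority of a very large distant population, which acts as a mean field. Order appears or not according to whether the probability of a tie is much larger or much smaller than the inverse square root of the size of this population. Now the local correlations of the spins depend on $\eps$, and the weights can be chosen so that a tie encodes a statistical test on these correlations.

Our weights are unequal and are not symmetric under reflection of the lattice. We do not decide whether Toom's rule itself, or the nearest-neighbor majority rule, has a single transition.

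\subsection{Precise setting and statements}

\subsubsection{Noisy cellular automata}
Let $\Sigma=\{-1,+1\}^{\Z^2}$, with the coordinatewise order and the shifts $\theta_x\s=\s(x+\cdot)$. Distances in $\Z^2$ are measured with the supremum norm. A \emph{rule} is a function $F:\Sigma\to\{-1,+1\}$ which depends on finitely many coordinates.

Let $0<\eps<1/2$ and $\rho=1-2\eps$. The \emph{marks} $\xi_t(x)$, $(x,t)\in\Z^2\times\Z$, are independent random variables equal to $+1,-1,0$ with probabilities $\eps,\eps,\rho$. The point $(x,t)$ is \emph{marked} if $\xi_t(x)\ne0$. The \emph{$F$-trajectory} started from a configuration $\s_{t_0}$ at time $t_0$ is defined for $t>t_0$ by
\begin{equation}\label{eq-traj}
\s_t(x)=\begin{cases}\xi_t(x)&\text{if }\xi_t(x)\neq0,\\ F(\theta_x\s_{t-1})&\text{if }\xi_t(x)=0.\end{cases}
\end{equation}
This is the Markov chain which applies $F$ at every site and then flips each spin independently with probability $\eps$. We denote it by $F_\eps$. All trajectories in this paper use the same marks.

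We say that $F_\eps$ is \emph{ergodic} if it has a unique invariant probability measure, to which the law of $\s_t$ converges for every initial configuration. It is \emph{exponentially ergodic} if moreover there are $C$ and $\gamma<1$ such that, on every finite set $\Lambda$, the total variation distance to this measure after $t$ steps is at most $C|\Lambda|\gamma^t$.

If $F$ is increasing, then \eqref{eq-traj} preserves the order. The laws of the trajectories started from the constant configurations $\pm1$ then converge to invariant measures $\nu^\pm_\eps$, and ergodicity is equivalent to $\nu^+_\eps=\nu^-_\eps$. If $F$ is also odd, these two measures are exchanged by $\s\mapsto-\s$.

\subsubsection{Weighted majority rules}
Let $w:\Z^2\to\{0,1,2,\dots\}$ have finite support and odd sum. The associated \emph{weighted majority rule} is
$$\Phi(\s)=\sign\sum_{y\in\Z^2}w(y)\s(y).$$
It is increasing and odd.

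\begin{theorem}\label{th-reentrant}{\bf Ergodicity is not monotone in the noise}

Let $0<\eps_1<\eps_2<\dots<\eps_{n}<1/2$. There is a weighted majority rule $\Phi$ on $\Z^2$ such that $\Phi_{\eps_i}$ is ergodic for odd $i$ and is not ergodic for even $i$.
\end{theorem}

\subsubsection{Prescribed phase diagrams}
Theorem \ref{th-reentrant} is the case of finite sets in the next statement.

\begin{theorem}\label{th-main}{\bf Flexibility of the phase diagram}

Let $E$ and $N$ be disjoint compact subsets of $(0,1/2)$. There is a weighted majority rule $\Phi$ on $\Z^2$ with the following properties.
\begin{enumerate}
\item For every $\eps\in E$, $\Phi_\eps$ is exponentially ergodic.
\item For every $\eps\in N$, $\nu_\eps^+\neq\nu_\eps^-$.
\item For all sufficiently small $\eps$, $\nu_\eps^+\neq\nu_\eps^-$. For all $\eps$ sufficiently close to $1/2$, $\Phi_\eps$ is exponentially ergodic.
\end{enumerate}
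\end{theorem}

\begin{remark}
Both theorems hold on $\Z^d$ for every $d\ge2$. It suffices to put the weights on a coordinate plane, since parallel planes then evolve independently.
\end{remark}

\subsubsection{Some consequences and questions}
Theorem \ref{th-main} limits the methods by which a critical noise could be shown to exist.

\smallskip
$\bullet$ The spontaneous magnetization $\int\s(0)\,d\nu_\eps^+$ is zero on $E$ and positive on $N$. Hence no analogue of the Griffiths monotonicity holds for all weighted majorities.

\smallskip
$\bullet$ Our rules satisfy Toom's stability criterion (Subsection \ref{ss-extreme}). A proof of monotonicity for Toom's rule must therefore use more than monotonicity in the spins, spin-flip symmetry and this criterion.

\smallskip
$\bullet$ We do not know whether one finite range rule can have infinitely many transitions, or whether there are examples with $w(y)=w(-y)$, or with weights in $\{0,1\}$.

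\subsection{Plan of the paper}
Section \ref{sec-construction} contains the construction of the rule. Section \ref{sec-proof} contains the proof of Theorem \ref{th-main}. Apart from the inequalities of Harris and Hoeffding, the only external result we use is Toom's stability theorem, recalled as Theorem \ref{th-toom}.

\section{Construction of the rule}\label{sec-construction}

Adding points if necessary, we assume that $E$ and $N$ are nonempty. We set
$$K=E\cup N,\qquad \eps_0=\min K,\qquad\gamma=1-\eps_0,$$
so that $\rho(1+\eps_0)\le\gamma$ for $\eps\in K$. Until Subsection \ref{ss-extreme}, $\eps$ belongs to $K$ and all constants are uniform in $\eps$.

A finite set $A\subset\Z^2$ is \emph{mixed at time $t$} if the marks $\xi_t(x)$, $x\in A$, take both values $+1$ and $-1$. We have
\begin{equation}\label{eq-mixed}
\PP(A\text{ is not mixed at time }t)\le2(1-\eps_0)^{|A|}.
\end{equation}

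For integers $e_1,\dots,e_n$, let $\lex(e_1,\dots,e_n)$ be the sign of the first nonzero one, or $0$ if they all vanish. If $q$ is an integer larger than all the $|e_i|$, then
\begin{equation}\label{eq-lex}
\lex(e_1,\dots,e_n)=\sign\sum_{i=1}^nq^{n-i}e_i.
\end{equation}

\subsection{The auxiliary rule \texorpdfstring{$\Psi$}{Psi}}
Fix $k\ge2$ such that
\begin{equation}\label{eq-k}
2(k+1)(1-\eps_0)^{k-1}\le\eps_0/2.
\end{equation}
Let $Y=\{(1,j):1\le j\le k\}$ and $a=(2,0)$, and set
$$\lambda_1(\s)=k\s(0)+\sum_{y\in Y}\s(y),\qquad \Psi(\s)=\lex(\lambda_1(\s),\s(a)).$$
Thus $\Psi(\s)=\s(0)$, unless all the spins of $Y$ are opposite to $\s(0)$, in which case $\Psi(\s)=\s(a)$.

We study $\Psi$ by the usual backward exploration (see for instance \cite{BS,MST1}). A marked point has no \emph{parent}. An unmarked point $(x,t)$ has the parent $(x,t-1)$. If $x+Y$ is not mixed at time $t-1$, it also has the parents $(x+y,t-1)$, $y\in Y\cup\{a\}$. The \emph{ancestors} of a point are the point itself, its parents, their parents, and so on.

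\begin{lemma}\label{lem-ancestors}
The probability that $(x,t)$ has an unmarked ancestor at time $t-n$ is at most $\gamma^n$.
\end{lemma}

\begin{proof}
Such an ancestor gives a sequence $x=x_0,\dots,x_n$ with increments in $\{0,a\}\cup Y$. For $1\le j\le n$ the point $(x_j,t-j)$ is unmarked and, if $x_j\ne x_{j-1}$, the set $(x_{j-1}+Y)\setminus\{x_j\}$ is not mixed at time $t-j$. For a given sequence these conditions involve disjoint families of marks. Summing over the sequences and using \eqref{eq-mixed} and \eqref{eq-k}, we get the bound
$$\rho^n\big(1+2(k+1)(1-\eps_0)^{k-1}\big)^n\le\gamma^n.\qedhere$$
\end{proof}

Almost surely every point has finitely many ancestors. Computing forward from the marked ones defines a $\Psi$-trajectory $(\omega_t)_{t\in\Z}$. It commutes with translations of the marks, and changes sign when $\xi$ is replaced by $-\xi$. The law $\mu_\eps$ of $\omega_0$ is therefore invariant under $\Psi_\eps$, under the shifts and under $\s\mapsto-\s$.

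By Lemma \ref{lem-ancestors}, outside an event of probability at most $\gamma^n$, $\omega_0(0)$ equals a function of finitely many marks, and this function does not depend on $\eps$. This has two consequences. For every local function $f$, the integral $\int f\,d\mu_\eps$ is continuous on $K$, as a uniform limit of polynomials in $\eps$. Moreover, the covariance of $f$ and $f\circ\theta_x$ tends to $0$ as $|x|\to\infty$, uniformly on $K$.

\begin{lemma}\label{lem-separate}
There are a finite set $W\subset\Z^2$ and a set $\CA\subset\{-1,+1\}^W$ with $\CA=-\CA$ such that
$$\mu_\eps(\s|_W\in\CA)\le\tfrac1{10}\ \text{ for }\eps\in E,\qquad \mu_\eps(\s|_W\in\CA)\ge\tfrac9{10}\ \text{ for }\eps\in N.$$
\end{lemma}

\begin{proof}
We first show that $\eps\mapsto\mu_\eps$ is injective. Write $\s_A=\prod_{x\in A}\s(x)$ for finite $A$. Invariance gives
$$\int\s_A\,d\mu_\eps=(1-2\eps)^{|A|}\int\prod_{x\in A}\Psi(\theta_x\s)\,d\mu_\eps.$$
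If $\mu_\eps=\mu_{\eps'}$ with $\eps\ne\eps'$, both integrals vanish for every nonempty $A$. Then $\mu_\eps$ is the uniform product measure, and $\Psi\cdot(\Psi\circ\theta_a)$ has mean zero for it. But under this measure the conditional means of the increasing functions $\Psi$ and $\Psi\circ\theta_a$ given $\s(a)$ are $2^{-k}\s(a)$ and $(1-2^{-k})\s(a)$. Increasing functions of independent variables are nonnegatively correlated \cite{Harris}. Applying this conditionally on $\s(a)$, we see that the mean of the product is at least $2^{-k}(1-2^{-k})>0$, a contradiction.

The odd moments of $\mu_\eps$ vanish. By injectivity, continuity and compactness of $E\times N$, there are sets $A_1,\dots,A_r$ of even cardinality such that the map $c(\eps)=(\int\s_{A_i}\,d\mu_\eps)_{i\le r}$ sends $E$ and $N$ to disjoint compact subsets of $\R^r$. By the decay of covariances, the empirical vector
$$\Big(n^{-2}\sum_{x\in\{1,\dots,n\}^2}\s_{A_i+x}\Big)_{i\le r}$$
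converges to $c(\eps)$ in $L^2(\mu_\eps)$, uniformly on $K$. Take $n$ large, let $W$ be the set of sites on which this vector depends, and let $\CA$ be the event that it is strictly closer to $c(N)$ than to $c(E)$.
\end{proof}

\subsection{Encoding the test by a tie}
The next lemma is a variant of the classical reduction to the knapsack problem \cite{Karp}.

\begin{lemma}\label{lem-encode}
There are $s\ge1$ and a linear form $\tau(z,u)$ on $\{-1,+1\}^W\times\{-1,+1\}^s$, all of whose coefficients are positive integers, such that
$$\#\{u:\tau(z,u)=0\}=\begin{cases}2&\text{if }z\in\CA,\\0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Introduce signs $u_*$ and $(u_p)_{p\in\CA}$, and consider the equations
$$\sum_{p\in\CA}(u_p+u_*)-2u_*=0,\qquad \sum_{p\in\CA}p(x)(u_p+u_*)-2z(x)=0\quad(x\in W).$$
The first one says that $u_p=u_*$ for exactly one $p$. The others then say that $z=u_*p$. Since $\CA=-\CA$, there are two solutions if $z\in\CA$, one for each value of $u_*$, and none otherwise.

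For each variable $v$ among the $z(x)$, $u_*$ and $u_p$, add a new sign $v'$ and the equation $v+v'=0$. Replace every term $-cv$ with $c>0$ by $cv'$. This does not change the number of solutions. The equations now have nonnegative integer coefficients, and every variable occurs in one of them. We combine them into a single equation by \eqref{eq-lex}.
\end{proof}

We set
$$n_0=|W|+s,\qquad\alpha=2^{1-s}/5\le1/5.$$
Choose $D\ge1$, and then $\ell\ge k$, so large that
\begin{equation}\label{eq-D}
\gamma^D+2(k+2)^D(1-\eps_0)^\ell\le\frac{\alpha}{2n_0}
\end{equation}
and
\begin{equation}\label{eq-l}
2(1-\eps_0)^{\ell-1}\big(k+\ell+2+n_0\eps_0^{-n_0}\big)\le\eps_0/4.
\end{equation}
Let $Y'=\{(2,j):1\le j\le\ell\}$ and $V_0=\{0,a\}\cup Y\cup Y'$, and set
$$\lambda_2(\s)=\ell\s(a)+\sum_{y\in Y'}\s(y).$$
A rule $F$ is \emph{admissible} if $F(\s)=\Psi(\s)$ whenever $\s$ is not constant on $Y'$. For such a configuration $\lambda_2(\s)$ has the sign of $\s(a)$. Hence every rule of the form $\lex(\lambda_1,\lambda_2,\dots)$ is admissible.

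We say that $(x,t)$ is \emph{settled} if it has no unmarked ancestor at time $t-D$ and if, for each of its unmarked ancestors $(y,r)$, the set $y+Y'$ is mixed at time $r-1$. Induction over the ancestors gives
\begin{equation}\label{eq-settled}
\s_t(x)=\omega_t(x)\quad\text{if $(x,t)$ is settled,}
\end{equation}
for every trajectory of an admissible rule started strictly before time $t-D$. There are at most $(k+2)^D$ possible ancestors at times larger than $t-D$. By Lemma \ref{lem-ancestors}, \eqref{eq-mixed} and \eqref{eq-D},
\begin{equation}\label{eq-unsettled}
\eta:=\PP((x,t)\text{ is not settled})\le\frac\alpha{2n_0}.
\end{equation}
Put $R=(D+1)\ell$. Whether $(x,t)$ is settled, and the value $\omega_t(x)$ if it is, are determined by the marks within distance $R$ of $x$ at times in $[t-D,t]$.

Choose $s$ sites whose $R$-neighborhoods are disjoint from each other and from that of $W$, and use their spins as the variables $u$ of Lemma \ref{lem-encode}. Then $\tau$ becomes a linear form on $\Sigma$, whose support $V$ has $n_0$ sites. Choose $b\in\Z^2$ so long that the $R$-neighborhoods of the sets $V_j=V+jb$, $j\ge1$, are disjoint from each other and from $V_0$. Set $\tau_j=\tau\circ\theta_{jb}$, and define
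\begin{align*}
G_j^-(t)&=\{\text{all points of }V_j\times\{t\}\text{ are settled and }\tau_j(\omega_t)=0\},\\
G_j^+(t)&=G_j^-(t)\cup\{\text{some point of }V_j\times\{t\}\text{ is not settled}\}.
\end{align*}
Events with different indices $j$ are independent. For a trajectory as in \eqref{eq-settled},
\begin{equation}\label{eq-sandwich}
G_j^-(t)\subset\{\tau_j(\s_t)=0\}\subset G_j^+(t).
\end{equation}

\begin{lemma}\label{lem-tie}
We have $\PP(G_j^+(t))\le\alpha$ for $\eps\in E$, and $\PP(G_j^-(t))\ge3\alpha$ for $\eps\in N$.
\end{lemma}

\begin{proof}
By symmetry, each auxiliary site is settled with a prescribed value with probability $(1-\eta)/2$. These events are independent of each other and of the corresponding events on $W$. Lemma \ref{lem-encode} and $2^{1-s}=5\alpha$ give
$$\PP(G_j^-(t))=5\alpha(1-\eta)^s\,\PP\big(W\times\{t\}\text{ is settled},\ \omega_t|_W\in\CA\big).$$
By \eqref{eq-unsettled}, $n_0\eta\le\alpha/2\le1/10$. We now use Lemma \ref{lem-separate}. On $E$ the displayed quantity is at most $\alpha/2$, so $\PP(G_j^+(t))\le\alpha/2+n_0\eta\le\alpha$. On $N$ it is at least $5\alpha\cdot\frac9{10}\cdot\frac8{10}\ge3\alpha$.
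\end{proof}

\subsection{Definition of \texorpdfstring{$\Phi$}{Phi}}
Everything chosen so far is now fixed. The last parameter is a large integer $M$. Let $R_M=O(M)$ be an integer such that $[-R_M,R_M]^2$ contains $V_0$ and the $R$-neighborhoods of $V_1,\dots,V_M$. Let $L$ be the smallest odd integer with $L\ge(2\alpha)^{-M}$. Then $L$ grows exponentially with $M$, and
\begin{equation}\label{eq-L}
\alpha^ML\longrightarrow0,\qquad(3\alpha)^ML\ge(3/2)^M.
\end{equation}
We assume $L\ge R_M$. Put
$$v_1=(1,0),\qquad v_2=(0,1),\qquad v_3=-(D+1,D+1),$$
$$B_i=(D+7)Lv_i+\{0,\dots,L-1\}^2,\qquad B=B_1\cup B_2\cup B_3,$$
and $S(\s)=\sum_{y\in B}\s(y)$. Since $|B|=3L^2$ is odd, $S$ never vanishes. Our rule is
\begin{equation}\label{eq-Phi}
\Phi=\lex(\lambda_1,\lambda_2,\tau_1,\dots,\tau_M,S).
\end{equation}
By \eqref{eq-lex} with a large even $q$, it is a weighted majority rule. We also need the two rules in which the distant vote is frozen,
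$$\Phi^\pm=\lex(\lambda_1,\lambda_2,\tau_1,\dots,\tau_M,\pm1).$$
They have range at most $R_M$. The three rules are increasing and admissible, $\Phi^-\le\Phi\le\Phi^+$, and $\Phi^-(\s)=-\Phi^+(-\s)$.

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

\subsection{Contraction for \texorpdfstring{$\Phi^\pm$}{the frozen rules}}
A pair of random configurations $\s\le\s'$ is \emph{regular at time $t$} if it is obtained as follows. One starts from an ordered pair which has a translation invariant law and is a function of the marks before time $t$. Then one overwrites both configurations with the nonzero marks of time $t$. For such a pair we set
$$\CD(y)=\{\s(y)\ne\s'(y)\},\qquad d=\PP(\CD(y)).$$
The event $\CD(y)$ is independent of the family of marks $(\xi_t(x))_{x\ne y}$.

\begin{lemma}\label{lem-local}
Let $(\s,\s')$ be regular at time $t$, and let $F\in\{\Phi,\Phi^+,\Phi^-\}$. Then
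$$\PP\big(F(\s)\neq F(\s')\text{ and }\s,\s'\text{ differ on }V_0\cup\dots\cup V_M\big)\le\Big(1+\frac{3\eps_0}4\Big)d.$$
\end{lemma}

\begin{proof}
We split the event into three cases. Mixing refers to time $t$.

\emph{The set $Y'$ is mixed.} Then $F=\Psi$ on both configurations. Either $\CD(0)$ occurs, or for some $y\in Y\cup\{a\}$ the event $\CD(y)$ occurs and $Y\setminus\{y\}$ is not mixed. By \eqref{eq-k} this has probability at most $(1+\eps_0/2)d$.

\emph{The set $Y'$ is not mixed, and $\CD(y)$ occurs for some $y\in V_0$.} Then $Y'\setminus\{y\}$ is not mixed either. The probability is at most $2(1-\eps_0)^{\ell-1}(k+\ell+2)d$.

\emph{The set $Y'$ is not mixed, and the first set $V_j$ containing a disagreement has index $j\ge1$.} The forms $\lambda_1,\lambda_2,\tau_1,\dots,\tau_{j-1}$ take the same values on $\s$ and $\s'$. Since $F(\s)\ne F(\s')$, they all vanish. In particular, for $1\le i<j$ the marks on $V_i$ are not all equal to $+1$. As the sets involved are disjoint, this case has probability at most
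$$2(1-\eps_0)^\ell\sum_{j\ge1}(1-\eps_0^{n_0})^{j-1}n_0\,d=2(1-\eps_0)^\ell n_0\eps_0^{-n_0}d.$$
By \eqref{eq-l}, the last two cases contribute at most $\eps_0d/4$.
\end{proof}

The rules $\Phi^\pm$ depend only on the spins of $V_0\cup\dots\cup V_M$. If one step \eqref{eq-traj} with one of these rules is applied to a regular pair, the new pair is regular at time $t+1$, and its disagreement probability $d'$ satisfies
\begin{equation}\label{eq-contraction}
d'\le\rho(1+\eps_0)d\le\gamma d.
\end{equation}
Every trajectory lies between those started from the two constant configurations, which form a regular pair after one step. Hence $\Phi^+_\eps$ and $\Phi^-_\eps$ are exponentially ergodic for every $\eps\in K$. Let $m=m(\eps,M)$ be the mean spin under the invariant measure of $\Phi^+_\eps$. By symmetry, the mean spin for $\Phi^-_\eps$ is $-m$. After $n\ge1$ steps, the mean spin of any $\Phi^\pm$-trajectory is within $2\gamma^{n-1}$ of $\pm m$.

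\subsection{Ergodicity for \texorpdfstring{$\eps\in E$}{noise in E}}
Let $\s_t\le\s'_t$ be the $\Phi$-trajectories started from $-1$ and $+1$ at time $0$. Let $d_t$ be their disagreement probability at a site. Fix $t>D$.

Suppose that $\Phi(\s_t)\ne\Phi(\s'_t)$ and that the two configurations agree on $V_0\cup\dots\cup V_M$. Then all the $\tau_j(\s_t)$ vanish. By \eqref{eq-sandwich}, both events
$$G=\bigcap_{j=1}^MG_j^+(t),\qquad H=\{S(\s_t)<0<S(\s'_t)\}$$
occur.

\begin{lemma}\label{lem-far}
The events $G$ and $H$ are independent, and $\PP(H)\le L\sqrt{3/(2\eps)}\,d_t$.
\end{lemma}

\begin{proof}
The event $G$ depends only on the marks in $[-R_M,R_M]^2\times[t-D,t]$. Consider a mark with time in $[t-D,t]$ which is used to compute the two trajectories on $B\times\{t\}$. Its site is a sum of at most $D+1$ elements of $B\cup V_0\cup\dots\cup V_M$, at least one of which lies in $B$. This site is within distance $(D+1)L$ of a point
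$$(D+7)L\,(n_1v_1+n_2v_2+n_3v_3),\qquad n_i\ge0,\quad1\le n_1+n_2+n_3\le D+1.$$
The integer vector in parentheses is not zero, since this would require $n_1=n_2=(D+1)n_3$. The site therefore has norm at least $6L>R_M$. This proves independence.

Now condition on the marks before time $t$ and on the set of sites of $B$ which are marked at time $t$. Let $h$ be the size of this set and let $\Delta$ be the number of disagreements in $B$. Both are determined by the conditioning. The variable $S(\s'_t)$ is a constant plus a sum of $h$ independent fair signs. Each of its values thus has conditional probability at most
$$2^{-h}\binom h{\lfloor h/2\rfloor}\le(h+1)^{-1/2}.$$
Since $S(\s'_t)-S(\s_t)=2\Delta$, the event $H$ means that $S(\s'_t)\in\{1,3,\dots,2\Delta-1\}$. Hence
$$\PP(H)\le\EE\big[\Delta(h+1)^{-1/2}\big].$$
Given a disagreement at $y\in B$, the site $y$ is unmarked and $h$ is binomial with parameters $3L^2-1$ and $2\eps$. For this law the mean of $1/(h+1)$ is at most $1/(6\eps L^2)$. Summing over $y$ and using the Cauchy--Schwarz inequality, we obtain $\PP(H)\le3L^2d_t/\sqrt{6\eps L^2}$.
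\end{proof}

For $\eps\in E$, Lemma \ref{lem-tie} gives $\PP(G)\le\alpha^M$. By \eqref{eq-L}, if $M$ is large then
$$\PP(G\cap H)\le\alpha^ML\sqrt{3/(2\eps_0)}\,d_t\le\eps_0d_t/4.$$
Together with Lemma \ref{lem-local}, this yields $d_{t+1}\le\rho(1+\eps_0)d_t\le\gamma d_t$ for $t>D$. So all trajectories started at time $0$ agree on $\Lambda$ at time $t$, outside an event of probability at most $|\Lambda|\gamma^{t-D-1}$. This proves part (1) of Theorem \ref{th-main}.

\subsection{Two invariant measures for \texorpdfstring{$\eps\in N$}{noise in N}}
We recall the sufficiency part of Toom's criterion, for automata with finite memory. Let $\varphi$ be an increasing $\{-1,+1\}$-valued function of finitely many spins indexed by $\Z^2\times\{-1,-2,\dots\}$. A finite set $C$ of such indices is \emph{forcing} if $\varphi=+1$ whenever all the spins of $C$ are $+1$.

\begin{theorem}\label{th-toom}\emph{(Toom \cite{Toom})}

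Suppose that there are nonempty forcing sets $C_1,\dots,C_n$ such that no half-line issued from the origin of $\R^3$ meets all their convex hulls. Then there is $\delta=\delta(\varphi)>0$ with the following property.

Let $\zeta$ be a random $\{-1,+1\}$-valued field on $\Z^2\times\Z$, equal to $+1$ at times $t\le0$. Suppose that for every finite set $A$ of points with positive times,
$$\PP\big(\zeta(v)\ne\varphi(\zeta(v+\cdot))\text{ for all }v\in A\big)\le\delta^{|A|}.$$
Then $\PP(\zeta(v)=-1)\le1/4$ for every $v$.
\end{theorem}

In this subsection $\eps\in N$. We first bound the effect of a frozen distant vote from below.

\begin{lemma}\label{lem-m}
There is $c>0$, independent of $M$, such that $m\ge c(3\alpha)^M$.
\end{lemma}

\begin{proof}
Let $\s^-_t\le\s^+_t$ be the trajectories of $\Phi^-$ and $\Phi^+$ started from the same configuration at time $0$. For $t>D$, consider the following event: $(0,t+1)$ is unmarked; the marks of time $t$ are $+1$ on $\{0,a\}$ and $-1$ on $Y\cup Y'$; and $G_j^-(t)$ occurs for $1\le j\le M$. These conditions involve disjoint families of marks. By Lemma \ref{lem-tie}, the event has probability at least $\rho\,\eps^{k+\ell+2}(3\alpha)^M$.

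On this event $\lambda_1,\lambda_2,\tau_1,\dots,\tau_M$ vanish at $\s_t^+$, by \eqref{eq-sandwich}. Hence $\s^+_{t+1}(0)=1$, while $\s^-_{t+1}(0)\le\Phi^-(\s^+_t)=-1$. We conclude by letting $t\to\infty$, since $\EE[\s^+_{t+1}(0)-\s^-_{t+1}(0)]\to2m$.
\end{proof}

Fix an integer $T$ with $\gamma^T\le1/20$. It does not depend on $M$. For each $t\in\Z$ we define two configurations $g_t$ and $h_t$. Both are obtained by running \eqref{eq-traj} from the constant configuration $-1$ at time $t-T-M^2$ up to time $t$. For $g_t$ we use $\Phi^-$ throughout. For $h_t$ we use $\Phi^-$ during the first $M^2$ steps and $\Phi^+$ during the last $T$ steps.

\begin{lemma}\label{lem-means}
For $M$ large, $2\,\EE h_t(0)+\EE g_t(0)\ge m/2$.
\end{lemma}

\begin{proof}
Let $\s^\pm$ be the $\Phi^\pm$-trajectories started from $-1$ at time $t-T-M^2$. From time $t-T$ on, their mean spins are within $\kappa=2\gamma^{M^2-1}$ of $\pm m$. In particular $\EE g_t(0)\ge-m-\kappa$. The pair $(\s^-_{t-T},\s^+_{t-T})$ is regular, with disagreement probability at most $m+\kappa$. After $T$ steps of $\Phi^+$ it becomes $(h_t,\s_t^+)$. By \eqref{eq-contraction},
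$$\EE h_t(0)\ge m-\kappa-2\gamma^T(m+\kappa)\ge m-\kappa-\frac{m+\kappa}{10}.$$
Thus $2\,\EE h_t(0)+\EE g_t(0)\ge\frac45m-\frac{16}5\kappa$, and $\kappa/m\to0$ by Lemma \ref{lem-m}.
\end{proof}

The spins $g_t(y)$ and $h_t(y)$ depend only on the marks within distance $r_M=(T+M^2)R_M$ of $y$, at times in $(t-T-M^2,t]$. Since $r_M=O(M^3)$, we may assume $r_M\le L$.

For $z\in\Z^2$ let $Q_z=Lz+\{0,\dots,L-1\}^2$. We say that $(z,t)$ is \emph{faulty} if, for some $x\in Q_z$, some $i\in\{1,2,3\}$ and some $f\in\{g_t,h_t\}$,
\begin{equation}\label{eq-faulty}
L^{-2}\sum_{y\in x+B_i}f(y)\le\EE f(0)-\frac m{10}.
\end{equation}
Put $P_i=(D+7)v_i+\{-1,0,1,2\}^2$. For $x\in Q_z$,
\begin{equation}\label{eq-blocks}
\text{the $L$-neighborhood of $x+B_i$ is contained in }\bigcup_{z'\in z+P_i}Q_{z'}.
\end{equation}

\begin{lemma}\label{lem-faulty}
There are numbers $\delta_M\to0$ such that, for every finite $A\subset\Z^2\times\Z$, the probability that all the points of $A$ are faulty is at most $\delta_M^{|A|}$.
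\end{lemma}

\begin{proof}
Split $x+B_i$ into residue classes modulo $2r_M+1$. There are $\chi=(2r_M+1)^2=O(M^6)$ classes, and the variables $f(y)$ within one class are independent. For a variable $X$ with values in $[-1,1]$ we have $\EE e^{u(X-\EE X)}\le e^{u^2/2}$, see \cite{Hoeffding}. H\"older's inequality over the classes then gives
$$\EE\exp\Big(-u\sum_{y\in x+B_i}\big(f(y)-\EE f(0)\big)\Big)\le e^{\chi u^2L^2/2}.$$
Take $u=m/(10\chi)$, apply Markov's inequality, and sum over $x$, $i$ and $f$. By Lemma \ref{lem-m} and \eqref{eq-L}, a given point is faulty with probability at most
$$6L^2\exp\Big(-\frac{m^2L^2}{200\chi}\Big)\le p_M:=6L^2\exp\Big(-\frac{c^2(9/4)^M}{200\chi}\Big).$$

By \eqref{eq-blocks}, the event that $(z,t)$ is faulty depends only on the marks in the blocks $Q_{z'}$, $z'\in z+(P_1\cup P_2\cup P_3)$, at times in $(t-T-M^2,t]$. Each of these regions meets at most $CM^2$ of them, where $C$ does not depend on $M$. So $A$ contains at least $|A|/(CM^2)$ points with pairwise disjoint regions, and we can take $\delta_M=p_M^{1/(CM^2)}$. This tends to $0$ because $\log L=O(M)$.
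\end{proof}

Let now $\s_t$ be the $\Phi$-trajectory started from $+1$ at time $0$, and put $\s_t\equiv+1$ for $t\le0$. We say that $(z,t)$ is \emph{good} if $S(\theta_x\s_t)>0$ for every $x\in Q_z$. All points with $t\le0$ are good.

\begin{lemma}\label{lem-good}
Let $t\ge1$ and suppose that $(z,t)$ is not faulty. If, for at least two indices $i$, all the points of $(z+P_i)\times\{t-T,\dots,t-1\}$ are good, then $(z,t)$ is good.
\end{lemma}

\begin{proof}
We have $\Phi\ge\Phi^-$, and $\s_r$ is the maximal configuration for $r\le0$. Hence $\s$ dominates the trajectory which defines $g_t$ at all times. In particular $\s_t\ge g_t$.

Let $x\in Q_z$ and let $i$ be one of the two indices. By \eqref{eq-blocks}, during the last $T$ steps $\Phi$ acts as $\Phi^+$ at every site within distance $L$ of $x+B_i$. The rule $\Phi^+$ has range at most $R_M$, and $TR_M\le L$. Comparing step by step on shrinking neighborhoods of $x+B_i$, we obtain $\s_t\ge h_t$ on $x+B_i$.

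Since \eqref{eq-faulty} fails, Lemma \ref{lem-means} gives
$$L^{-2}S(\theta_x\s_t)\ge2\,\EE h_t(0)+\EE g_t(0)-\frac{3m}{10}>0.\qedhere$$
\end{proof}

We can now finish the proof of part (2). For $j\in\{1,2,3\}$ set
$$C_j=\Big(\bigcup_{i\ne j}P_i\Big)\times\{-T,\dots,-1\}.$$
Let $\varphi=+1$ if all the spins of some $C_j$ are $+1$, and $\varphi=-1$ otherwise. The function $\varphi$ does not depend on $M$. The linear forms
$$f_1(y)=-2y_1+y_2,\qquad f_2(y)=y_1-2y_2,\qquad f_3(y)=y_1+y_2$$
on $\R^2$ have sum zero. They satisfy $f_j(v_i)\ge1$ for $i\ne j$, and $f_j\ge-5$ on $\{-1,0,1,2\}^2$. So $f_j$ is positive on the spatial projection of the convex hull of $C_j$, and no half-line from the origin meets the three convex hulls. Thus Theorem \ref{th-toom} applies to $\varphi$.

Define $\zeta=+1$ at times $t\le0$. At positive times, set $\zeta(v)=-1$ if $v$ is faulty, and $\zeta(v)=\varphi(\zeta(v+\cdot))$ otherwise. By Lemma \ref{lem-good} and induction on time, every point where $\zeta=+1$ is good. For $M$ large we have $\delta_M\le\delta(\varphi)$. Lemma \ref{lem-faulty} and Theorem \ref{th-toom} then give $\PP(S(\s_t)>0)\ge3/4$ for every $t$. Consequently
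$$\nu_\eps^+(S>0)\ge3/4,\qquad\nu_\eps^-(S>0)\le1/4.$$
All the conditions imposed on $M$ are uniform in $\eps$, so a single value of $M$ gives both parts (1) and (2).

\subsection{Small noise and large noise}\label{ss-extreme}
It remains to prove part (3), for this fixed rule $\Phi$. The three sets
$$\{0,(1,1)\},\qquad\{0,(1,2)\},\qquad Y\cup\{a\}\cup Y',$$
placed at time $-1$, are forcing for $\Phi$. Indeed, if $\s=+1$ on one of the first two, then $\lambda_1>0$. If $\s=+1$ on the third, then $\lambda_1\ge0$ and $\lambda_2>0$. The convex hulls of the first two sets meet only at $0$, which is not in the convex hull of the third. So Theorem \ref{th-toom} applies directly to the trajectory started from $+1$, and gives $\nu_\eps^+(\s(0)=1)\ge3/4$ for $\eps\le\delta(\Phi)$.

Finally, if $\Phi$ depends on $n$ spins, a union bound shows that the disagreement probability of the two extreme trajectories satisfies $d_{t+1}\le n(1-2\eps)d_t$. This gives exponential ergodicity when $n(1-2\eps)<1$, and completes the proof of Theorem \ref{th-main}.\qed

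\end{document}
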